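# A Sharp Speed Limit For Fronts In Periodic-Heterogeneous Bistable Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spatial variations of the kinetics can make a bistable front faster than it is in the averaged medium. This velocity overshoot is bounded here without any small parameter. A weighted energy shows that the front never outruns the front of an explicit homogeneous reaction function. For the Schlögl model with excitation threshold $u_2+g'(x)$ and $\max g^2<1/2$, the bound is $c/\sqrt{1-2\max g^2}$, for every period length and every shape. It is optimal when $\max g^2<u_2$. Two expansions with proved error terms complement the bound. The first shows that heterogeneities of sufficiently short period always produce an overshoot, and gives its size. The second determines the term quadratic in the amplitude, with a cubic error that is uniform in the period length. It connects the overshoot with the harmonic mean velocity and supplies the term that the projection method misses.

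## I. Introduction

### A. Front velocities in heterogeneous media

Löber, Bär and Engel [1] computed the average velocity of Schlögl fronts in media of period length $L$ by two formal methods. Their projection method describes propagation failure and long periods. It misses the velocity overshoot, and it gives the wrong large-period limit when the reaction coefficient is varied. Second order averaging, due to Keener [2], predicts an overshoot but breaks down for long periods. Neither method comes with an error estimate.

Rigorous work has concentrated on the two ends of the range of $L$. For short periods, pulsating fronts exist and their velocity tends to that of the averaged medium [3]. The expansions proved by Heinze, Papanicolaou and Stevens [4], Dkhil and Stevens [5] and, most recently, Ding and Xu [6] stop at first order in $L$, where the overshoot is not yet visible. For long periods, Ding, Hamel and Liang [7] proved convergence to the harmonic mean of the local velocities. Ding, Liang and Xu [8] obtained the first correction in $1/L$.

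For Fisher–KPP fronts, an increase of order $L^2$ [9] and an explicit upper bound [10] are known. Both rest on linearization at the leading edge, which does not determine the velocity of a bistable front. To my knowledge, no sharp bound on the bistable overshoot is known, and no velocity formula has been proved that resolves the overshoot uniformly in $L$.

Section II derives such a bound for all period lengths. Section III shows that it is optimal and proves the short-period law. Section IV gives the formula that is uniform in $L$. The results are evaluated for the Schlögl model in Section V and compared with [1] in Section VI.

### B. The Schlögl model

Consider

$$\partial_tu=\partial_x^2u+R(u,x),\qquad R(u,x)=R(u)+\eta(x)f(u).\tag{1}$$

All functions are smooth, and $R(0)=f(0)=0$. The heterogeneity $\eta$ has period $L$ and mean $\langle\eta\rangle=0$. A number $M\ge1$ is fixed with $R(M,x)\le0$ for all $x$. For $M=1$ this means $f(1)=0$.

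The function $R(u)$ is *bistable*. This means that it has simple zeros $0<u_2<1$, is positive between the last two, is negative elsewhere in $(0,M]$, and has a positive integral between the outer zeros. Its decreasing front $U(\xi)$, $\xi=x-ct$, has velocity $c>0$. The notation

$$\mathcal L=\partial_\xi^2+c\partial_\xi+R'(U),\qquad (p,r)=\int e^{c\xi}\,\bar p\,r\,d\xi,\qquad K_c=\|U'\|^2$$

is used throughout, with $\|p\|^2=(p,p)$.

The Schlögl model is the case

$$R(u)=u(1-u)(u-u_2),\quad 0<u_2<\tfrac12,\qquad U=\frac1{1+e^{\xi/\sqrt2}},\qquad c=\frac{1-2u_2}{\sqrt2}.$$

Three variations of its parameters are covered:

1. the excitation threshold $u_2+\eta(x)$, with $f=u(u-1)$ and $M=1$;
2. the upper fixed point $u_3=1+\eta(x)$, with $f=u(u-u_2)$ and $M\ge\max u_3$;
3. the reaction coefficient $k=1+\eta(x)$, with $f=R(u)$ and $M=1$.

### C. Average velocity

The initial state is smooth, lies in $[0,M]$, equals $M$ for $x\le0$ and vanishes for $x\ge1$. The solution then stays in $[0,M]$. Put

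$$\phi_-(t)=\inf\{x:u\le\tfrac12\},\qquad \phi_+(t)=\sup\{x:u\ge\tfrac12\},$$

$$c_-=\liminf_{t\to\infty}\frac{\phi_-(t)}t,\qquad c_+=\limsup_{t\to\infty}\frac{\phi_+(t)}t.$$

When a moving pulsating front attracts the solution [3], both $c_\pm$ equal its average velocity $c_{avg}$. The results below concern $c_\pm$ and do not assume that such a front exists.

With $N[u]=\partial_x^2u-\partial_tu+R(u,x)$, a subsolution satisfies $N\ge0$ and a supersolution satisfies $N\le0$.

## II. Weighted Energy Method

Exponentially weighted energies are a classical tool for media that are homogeneous along the direction of propagation [11–13]. Bounding an energy flux by energy and dissipation is an idea of Gallay and Slijepčević [14]. The additional ingredient here is a function $G$ that moves the heterogeneity from the potential into the gradient term, where it enters only quadratically.

### A. Energy balance

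Let $G(u,x)$ be smooth and let $P(u,x)$ and $\gamma(x)$ be continuous, all $L$-periodic in $x$. Suppose that for all $x$ and $0\le u\le M$

$$\int_0^u\big[R(y,x)-\partial_xG(y,x)-\gamma(x)P(y,x)\big]dy+\tfrac12G(u,x)^2+\tfrac12P(u,x)^2\le0.\tag{2}$$

For a homogeneous medium and $G=0$, this is an integrated form of the condition of Hadeler and Rothe [15].

Along the solution define $Q=u_x+G(u,x)$ and

$$E=\tfrac12u_x^2+G\,u_x-\int_0^u\big[R(y,x)-\partial_xG-\gamma P\big]dy.$$

Condition (2) gives

$$E\ge\tfrac12(Q^2+P^2).\tag{3}$$

Differentiation in time yields

$$\partial_tE=Q\,u_{xt}+\big[u_x\partial_uG+\partial_xG-R(u,x)+\gamma P\big]u_t.$$

The total $x$-derivative of $Q$ is $u_{xx}+u_x\partial_uG+\partial_xG$. With (1) one therefore obtains the exact balance

$$\partial_tE=\partial_x(Qu_t)-u_t^2+\gamma Pu_t.\tag{4}$$

### B. Bound on the velocity

Choose $\lambda$ with $2\lambda>\max\gamma^2$ and set

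$$\beta=\sqrt{2\lambda-\gamma^2},\qquad \rho(x)=\exp\int_0^x\beta,\qquad H(t)=\int\rho E\,dx.$$

All integrals converge. To the left, $\rho$ decays exponentially and the solution is bounded with its derivatives. To the right, the solution and its derivatives have Gaussian decay. By (4),

$$\frac{dH}{dt}=-\int\rho\,\big[u_t^2+(\beta Q-\gamma P)u_t\big]dx.$$

The Cauchy–Schwarz inequality and (3) give $(\beta Q-\gamma P)^2\le2\lambda(Q^2+P^2)\le4\lambda E$. Let $0<\epsilon<1$ and $\lambda'=\lambda/(1-\epsilon)$. Completing the square gives

$$\frac{dH}{dt}+\epsilon\int\rho\,u_t^2\,dx\le\lambda'H.$$

Since $H\ge0$, it follows that

$$\int_0^\infty e^{-\lambda't}\int\rho\,u_t^2\,dx\,dt\le H(0)/\epsilon.$$

Writing $u$ as its initial value plus the time integral of $u_t$, and applying Cauchy–Schwarz in time, one finds $\int\rho u^2dx\le Ce^{\lambda't}$.

The derivative $u_x$ is uniformly bounded, so $u\ge1/4$ on an interval of fixed length around $\phi_+(t)$. Moreover $\rho(x)\ge C^{-1}e^{\langle\beta\rangle x}$. Hence $\langle\beta\rangle\phi_+(t)\le\lambda't+C$. Letting $\epsilon\to0$ proves that (2) implies

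$$c_+\le\frac{\lambda}{\big\langle\sqrt{2\lambda-\gamma(x)^2}\big\rangle}.\tag{5}$$

For constant $\gamma>0$, the choice $\lambda=\gamma^2$ gives $c_+\le\gamma$.

### C. The effective reaction function

Define

$$R_s(u)=R(u)+s\,f(u)f'(u),\qquad s\ge0.\tag{6}$$

Whenever $R_s$ is bistable, with upper zero $u_s$, let $c(s)$ be its front velocity. This is the case for small $s$. The function $c(s)$ is smooth. The usual solvability condition and one integration by parts give

$$c'(0)=-\frac{(U',f(U)f'(U))}{K_c}=\frac{c\,\|f(U)\|^2}{2K_c},\tag{7}$$

which is positive unless $f$ vanishes on $[0,1]$.

Let $P_s(u)$ be minus the slope of the front of $R_s$, written as a function of $u\in[0,u_s]$. Set $P_s=0$ above $u_s$. The front equation reads $P_sP_s'+R_s=c(s)P_s$ below $u_s$, and $R_s<0$ above $u_s$. Integration gives, on $[0,M]$,

$$\int_0^uR(y)\,dy+\tfrac s2f^2+\tfrac12P_s^2\le c(s)\int_0^uP_s\,dy.$$

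Thus (2) holds with $P=P_s$ and $\gamma=c(s)$, provided that

$$\int_0^u\big[R(y,x)-\partial_xG\big]dy+\tfrac12G^2\le\int_0^uR(y)\,dy+\tfrac s2f^2.\tag{8}$$

Now let $g$ be a primitive of $\eta$ and take $G=g(x)f(u)$. The heterogeneity cancels in the integral, and (8) reduces to $g^2\le s$. This proves the main result.

**Result 1 (speed limit).** *Let $\eta=g'$ with $|g|\le a$, and let $R_{a^2}$ be bistable. Then, for every period length, amplitude and shape of $\eta$,*

$$c_+\le c(a^2).\tag{9}$$

## III. Averaging With Error Bounds

Let $g(x)=a\,g_0(x/L)$, where $g_0$ is smooth and has period one and zero mean. Put $\sigma=\langle g^2\rangle$. The limit $L\to0$ is taken in one of two regimes:

- **(i)** $a=AL$ with $A$ fixed, so that $\eta$ has fixed amplitude;
- **(ii)** $a$ is fixed, $M=1$, and $R_\sigma$ is bistable.

The term $\sigma ff'$ is the mean term in Keener's formal averaging [2]. Corrections of this type also arise in the homogenization of large reaction terms on finite time intervals [16]. Here the long-time velocity is estimated.

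### A. Upper bound

Let $m$ be the zero-mean primitive of $g^2-\sigma$, so that $m=O(a^2L)$. For $G=gf+mff'$, the left side of (8) equals

$$\int_0^uR(y)\,dy+\tfrac12f^2\big[\sigma+2gmf'+m^2f'^2\big].$$

Hence (8) holds with $s=\sigma+O(a^3L)$, and $c_+\le c(\sigma)+O(a^3L)$.

### B. Lower bound

For small $\delta>0$, let $Y(\xi)$, $\xi=x-c_\delta t$, be the front of $R_\sigma-\delta$:

$$Y''+c_\delta Y'+R_\sigma(Y)=\delta,\qquad c_\delta=c(\sigma)+O(\delta).$$

It decreases from $Y_+<u_\sigma$ to $Y_-<0$, and its derivatives are bounded uniformly in $\delta$.

Let $g_1,g_2,g_3$ be the successive zero-mean primitives of $g_0$. Since $\langle g_0'g_1\rangle=-\langle g_0^2\rangle$, the equation $\chi''=g_0'g_1+\langle g_0^2\rangle$ has a periodic solution. Put

$$\psi(\xi)=f(Y(\xi)),\qquad \psi_3=c_\delta\psi'+R'(Y)\psi-3\psi'',$$

$$\underline u=Y-aL\,g_1\psi+2aL^2g_2\psi'+aL^3g_3\psi_3+a^2L^2\chi\,f(Y)f'(Y),$$

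with the periodic factors evaluated at $x/L$. In $N[\underline u]$, the terms $(a/L)g_0'\psi$ and $2ag_0\psi'$ cancel. What remains is

$$\begin{aligned}N[\underline u]={}&Y''+c_\delta Y'+R(Y)+aL\,g_1\big[3\psi''+\psi_3-c_\delta\psi'-R'(Y)\psi\big]\\&+a^2(\chi''-g_0'g_1)f(Y)f'(Y)+O(aL^2+a^2L)\\={}&\delta+O(aL^2+a^2L).\end{aligned}$$

So $\underline u$ is a subsolution for $\delta=C(aL^2+a^2L)$ with $C$ large enough.

It remains to place $\underline u$ below the initial state. One has

$$|\underline u-Y|\le CaL\big(|f(Y)|+|Y'|+|Y''|\big).$$

Because $f(0)=0$, this gives $\underline u<0$ far ahead of the front. If $M>1$, regime (i) applies and $\underline u<M$ for small $L$. If $M=1$, then $|f(Y)|\le C(1-Y)$. Also $|Y'|+|Y''|\le C(Y_+-Y)$, by Harnack's inequality for the linear equation satisfied by $Y_+-Y$. Therefore $\underline u<1$.

In both cases a time translate of $\underline u$ starts below the solution. The comparison principle gives $c_-\ge c_\delta$, and the two bounds combine as follows.

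**Result 2 (short periods).** *In both regimes,*

$$c_\pm=c(\langle g^2\rangle)+O(aL^2+a^2L).\tag{10}$$

*In particular, at any fixed amplitude,*

$$c_\pm=c+c'(0)\,A^2L^2\langle g_0^2\rangle+O(L^3).\tag{11}$$

By (7), every nontrivial heterogeneity of the form (1) speeds up the front once its period is short enough.

### C. Optimality of the speed limit

Let $M=1$, and let $R_s$ be bistable for $0\le s\le a^2$. Consider all smooth periodic $\eta$, of any period, whose integral over every interval has modulus at most $2a$. These are exactly the heterogeneities that have a primitive with $|g|\le a$, so (9) applies to them.

Conversely, let $g_0$ be a smoothed square wave with $|g_0|\le1$ and $\langle g_0^2\rangle$ close to one. By (10), $c_\pm\to c(a^2\langle g_0^2\rangle)$ as $L\to0$. Over this class of media, therefore,

$$\sup_\eta c_-=\sup_\eta c_+=c(a^2).\tag{12}$$

## IV. Projection Method in 2nd Order

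### A. Expansion uniform in the period length

Now let $A=\max|\eta|$ be small, with $L$ and the shape of $\eta$ arbitrary. Put $\xi=x-\phi$ and use the ansatz

$$\tilde u=U(\xi)+w_1(\xi,\phi)+w_2(\xi,\phi),\qquad \dot\phi=V(\phi)=c+V_1(\phi)+V_2(\phi).$$

Let $\mathcal D=\partial_\phi-\partial_\xi$ denote the derivative in $\phi$ at fixed $x$. The terms of first and second order in $N[\tilde u]$ vanish if

$$c\,\partial_\phi w_j-\mathcal Lw_j=b_j+V_jU',\qquad j=1,2,\tag{13}$$

$$b_1=\eta f(U),\qquad b_2=-V_1\mathcal Dw_1+\tfrac12R''(U)w_1^2+\eta f'(U)w_1.$$

Choose $V_j=-(U',b_j)/K_c$. Then $c+V_1$ is the velocity of the projection method of [1], and $\langle V_1\rangle=0$.

Appendix A constructs periodic solutions of (13) and turns $\tilde u$ into sub- and supersolutions. The outcome is

$$c_\pm=\langle1/V\rangle^{-1}+O(A^3)=c+\Delta+O(A^3),\qquad \Delta=\langle V_2\rangle-\frac{\langle V_1^2\rangle}{c},\tag{14}$$

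with constants independent of $L$ and of the shape of $\eta$.

### B. Evaluation of the quadratic term

At fixed $L$, (13) can also be solved with constant $V_j$. To do so, at each order add $\alpha_j(\phi)U'$ to $w_j$, where $c\alpha_j'=\langle V_j\rangle-V_j$ and $\langle\alpha_j\rangle=0$. This replaces $V_j$ by its mean.

The argument of Appendix A applies again, now with constants depending on $L$. Both constructions expand the same velocities $c_\pm$ as $A\to0$, so their quadratic terms agree. In the second construction $V_1=0$. Writing $v(x,\xi)=w_1(\xi,x-\xi)$ for its first correction, one gets

$$(\partial_x+\partial_\xi)^2v+cv_\xi+R'(U)v=-\eta(x)f(U),\tag{15}$$

$$K_c\Delta=-\big\langle\big(U',\tfrac12R''(U)v^2+\eta f'(U)v\big)\big\rangle.\tag{16}$$

Multiply (15) by $e^{c\xi}v_\xi$, integrate over $\xi$ and average over $x$. Under these operations the terms transform as follows:

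$$v_\xi v_{xx}\to\tfrac c2v_x^2,\qquad 2v_\xi v_{x\xi}\to0,\qquad v_\xi v_{\xi\xi}+cv_\xi^2\to\tfrac c2v_\xi^2,$$

$$R'vv_\xi\to-\tfrac12(cR'+R''U')v^2,\qquad \eta fv_\xi\to-\eta(cf+f'U')v.$$

The terms containing $U'$ add up to the right side of (16). Hence

$$K_c\Delta=c\,\Big\langle\int e^{c\xi}\Big[\eta fv-\tfrac12v_x^2-\tfrac12\big(v_\xi^2-R'v^2\big)\Big]d\xi\Big\rangle.$$

Let $g$ be the zero-mean primitive of $\eta$. Under the average, $\eta fv$ may be replaced by $-gfv_x$. Completing the square gives

$$\Delta=\frac c{2K_c}\Big\langle g^2\|f(U)\|^2-\|v_x+gf(U)\|^2-B(v)\Big\rangle,\qquad B(v)=-(v,\mathcal Lv)\ge0.\tag{17}$$

Finally, expand $\eta=\sum_{n\ne0}\eta_ne^{iq_nx}$ with $q_n=2\pi n/L$. Then $v=\sum\eta_ne^{iq_nx}Z_{q_n}(\xi)$, where $Z_q$ is the solution of finite norm of

$$(\partial_\xi+iq)^2Z_q+cZ_q'+R'(U)Z_q=-f(U).\tag{18}$$

This solution exists and is unique, because $\mathcal L$ is self-adjoint and $e^{iq\xi}Z_q=(iqc-\mathcal L)^{-1}e^{iq\xi}f(U)$.

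**Result 3 (all periods).** *There are constants $A_0,C>0$, depending only on $R$, $f$ and $M$, such that for every $L>0$ and every $\eta$ with $A=\max|\eta|\le A_0$,*

$$\Big|c_\pm-c-\sum_{n\ne0}|\eta_n|^2\,\Gamma(q_n)\Big|\le CA^3,\tag{19}$$

$$\Gamma(q)=\frac{c'(0)}{q^2}-\frac c{2K_c}\Big[\big\|qZ_q-f(U)/q\big\|^2+B(Z_q)\Big].\tag{20}$$

The first term in (20) is the averaging prediction, and the remainder is never positive. Appendix B shows that

$$\Gamma(q)=\frac{c'(0)}{q^2}+O(q^{-4})\quad(q\to\infty),\qquad \Gamma(q)\to c_2-\frac{c_1^2}c\quad(q\to0).\tag{21}$$

Here $c+c_1\eta+c_2\eta^2+\dots$ is the front velocity in a homogeneous medium with constant $\eta$. The second limit is the quadratic coefficient of the harmonic mean velocity.

## V. Analytical Results for the Schlögl Model

### A. Variation of the excitation threshold

Let $g$ be any smooth periodic function with $2g^2<1$. Using

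$$\int_0^uy(1-y)(y-\tfrac12)\,dy=-\tfrac14u^2(1-u)^2,$$

one checks that (2) holds with equality for

$$G=g\,u(u-1),\qquad P=\sqrt{\tfrac12-g^2}\;u(1-u),\qquad \gamma=\frac{1-2u_2-2\eta+2g'}{\sqrt{2-4g^2}}.\tag{22}$$

Every such $g$ gives a bound through (5). If $g'=\eta$ and $|g|\le a$, then $\gamma=c/\sqrt{1-2g^2}$. The choice $\lambda=\max\gamma^2$ yields

$$\boxed{\;c_+\le\frac{c}{\sqrt{1-2a^2}}\;}\qquad(2a^2<1).\tag{23}$$

The effective reaction function is $R_s=u(1-u)\,[(1-2s)u-(u_2-s)]$. It is bistable for $s<u_2$, with $c(s)=c/\sqrt{1-2s}$. By (12), the bound (23) is therefore the exact supremum whenever $a^2<u_2$.

For $4a^2<1$, the choice $\lambda=c^2$ gives a bound that also depends on the shape:

$$c_+\le c\,\Bigg\langle\sqrt{\frac{1-4g^2}{1-2g^2}}\Bigg\rangle^{-1}=c\,\big[1+\langle g^2\rangle+O(a^4)\big].\tag{24}$$

For $\eta=A\sin(2\pi x/L)$ one has $a=AL/2\pi$ and $\langle g^2\rangle=A^2L^2/8\pi^2$.

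If the threshold has arbitrary shape but stays in $[0,1]$, the integral of $\eta$ over an interval of length $\ell\le L$ is at most $\min\{(1-u_2)\ell,\;u_2(L-\ell)\}$. Thus (23) applies with $a=u_2(1-u_2)L/2$, as long as $2a^2<1$.

### B. Variation of $u_3$ and $k$

For a variation of $u_3$,

$$R_s=u(u-u_2)\,[\,1-su_2-(1-2s)u\,],$$

which is again a Schlögl reaction function. Result 1 becomes

$$c_+\le\frac{1-2u_2+3u_2a^2}{\sqrt{2(1-2a^2)}}\qquad(2a^2<1).\tag{25}$$

For a variation of $k$, one has $f(U)^2=2U'^2(U-u_2)^2$. Under the probability weight $e^{c\xi}U'^2d\xi/K_c$, the variable $U$ has a beta distribution with parameters $1+2u_2$ and $3-2u_2$. The mean of $(U-u_2)^2$ is then $(1+2c^2)/20$, which determines (7).

The limits (21) for the three variations are:

| varied parameter | $c'(0)=\lim_{q\to\infty}q^2\Gamma(q)$ | $\lim_{q\to0}\Gamma(q)$ |
|---|---|---|
| $u_2$ | $c$ | $-2/c$ |
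| $u_3$ | $(1+u_2)/\sqrt2$ | $-1/(2c)$ |
| $k$ | $c(1+2c^2)/20$ | $-3c/8$ |

## VI. Comparison With Earlier Results

### A. Velocity overshoot

For a sinusoidal threshold, (11) gives the overshoot $cA^2L^2/8\pi^2$. This agrees with the constant term found formally in [1]. Equation (24) shows more: up to terms of order $(AL)^4$, this value bounds the overshoot even when $L$ is much larger than the front width.

For a sinusoidal variation of $u_3$, (11) gives $(1+u_2)A^2L^2/(8\sqrt2\,\pi^2)$. Appendix C of the arXiv version of [1] lists the same constant term as for the threshold. The correct coefficient is larger by the factor $(1+u_2)/(1-2u_2)$, which equals $4.5$ at $u_2=0.35$.

The projection method replaces $\langle1/V\rangle^{-1}$ in (14) by the harmonic mean of $c+V_1$, which cannot exceed $c$. The omitted term $\langle V_2\rangle$ is of the same order $A^2$ as the retained one, and it is the source of the overshoot.

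### B. Front velocity for large period lengths

For sinusoidal variations, (19) reads

$$c_\pm=c+\tfrac12A^2\,\Gamma(2\pi/L)+O(A^3).$$

The table shows that $\Gamma$ changes sign in all three cases. One formula thus covers both the overshoot at short periods and the slowing down at long periods.

For the reaction coefficient, the large-period limit is $c\,(1-3A^2/16)+O(A^3)$, in agreement with the harmonic mean. The projection method gives $c\sqrt{1-A^2/4}\approx c\,(1-A^2/8)$. The missing term is $c_2A^2/2$ with $c_2=-c/8$. This confirms the suggestion in [1] that the nonlinear dependence of the velocity on $k$ causes the discrepancy.

## VII. Discussion

The possible speed-up of a bistable front is controlled by the primitive of the heterogeneity. The effective reaction function (6), evaluated at $s=\max g^2$, limits the velocity for every period length. Evaluated at $s=\langle g^2\rangle$, it gives the velocity for short periods. The two values approach each other when $g$ approaches a square wave, that is, when $\eta$ approaches an alternating comb of spikes. This is why the limit is sharp.

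The results have a restricted scope in three respects.

- The media that approach the supremum (12) at fixed $a$ have amplitudes of order $a/L$, so their local threshold leaves $[0,1]$. With the threshold confined to $[0,1]$, (11) still shows that the leading term $ca^2$ of the overshoot in (23) cannot be lowered.
- The bounds from (22) are not claimed to be sharp for $a^2\ge u_2$.
- Result 3 concerns small amplitudes at fixed $c>0$. It does not describe the onset of propagation failure.

## Appendix A

This appendix proves (14).

*Linear estimates.* Let $\Pi b=U'(U',b)/K_c$. The stability theory of bistable fronts [17] gives $\|e^{t\mathcal L}(1-\Pi)\|\le Ce^{-\omega t}$ for some $\omega>0$. This holds both in the weighted norm and in the supremum norm on bounded uniformly continuous functions.

With $V_j=-(U',b_j)/K_c$, equation (13) has the periodic solution

$$w_j=\int_0^\infty e^{t\mathcal L}(1-\Pi)\,b_j(\cdot,\phi-ct)\,dt,\qquad \sup|w_j|+\sup|V_j|\le C\sup|b_j|.$$

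The constant does not depend on $L$. The weighted estimate and the smoothness of $\eta$ also justify the integrations by parts in Section IV.B.

Suppose that $|\mathcal D^ib_j|\le\theta$ for $i\le n$. Differentiating $V_j=-K_c^{-1}\int e^{c\xi}U'b_j\,dx$ at fixed $x$ bounds the first $n$ derivatives of $V_j$ by $C\theta$. In the variables $(x,\phi)$, equation (13) is the parabolic equation

$$c\,\mathcal Dw_j-\partial_x^2w_j=R'(U)w_j+b_j+V_jU'.$$

Interior $L^p$ estimates bound $\mathcal Dw_j$ by $C\theta$ in $L^p$ on unit cylinders. Applying $\mathcal D$ to the equation and using the interior estimates again turns this into a supremum bound. Repetition gives $|\mathcal D^iw_j|\le C\theta$ for $i\le n$.

The operator $\mathcal D$ does not act on $\eta(x)$, so no derivative of $\eta$ enters. Consequently $w_1,\mathcal Dw_1,\mathcal D^2w_1,V_1,V_1'$ are $O(A)$, and $w_2,\mathcal Dw_2,V_2$ are $O(A^2)$. The remaining terms of $N[\tilde u]$ are

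$$-V_2\mathcal Dw_1-(V_1+V_2)\mathcal Dw_2$$

and Taylor remainders of third order. Hence $|N[\tilde u]|\le\epsilon:=CA^3$.

*Barriers.* The construction follows Fife and McLeod [11]. Choose $\kappa>0$ and $0<d<1/4$ such that, for small $A$, $\partial_uR(u,x)\le-2\kappa$ within distance $d$ of $u=0$ and $u=1$. Choose $\xi_0$ such that $U$ is within $d/3$ of these values for $|\xi|\ge\xi_0$. Put $K_1=2/\kappa$ and $\delta_0=d/(6K_1)$, and define

$$\nu(t)=\epsilon+\delta_0e^{-\kappa t},\qquad u^\pm=\tilde u(x,X_\pm(t))\pm K_1\nu,\qquad \dot X_\pm=V(X_\pm)\pm K_2\nu.$$

With $w=w_1+w_2$, and with $\partial_uR$ taken at an intermediate value,

$$\pm N[u^\pm]\le\nu\,\big[1-K_2(-U'+\mathcal Dw)+K_1(\kappa+\partial_uR)\big].$$

For $|\xi|\le\xi_0$ and small $A$, the quantity $-U'+\mathcal Dw$ has a fixed positive lower bound. A large fixed $K_2$ therefore makes the bracket negative there. For $|\xi|\ge\xi_0$, the bracket is at most $CK_2A-1$, which is negative for small $A$. Thus $u^+$ is a supersolution and $u^-$ is a subsolution.

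At $t=0$, $u^-$ is below $1$ everywhere and negative far ahead. It lies below the initial state if $X_-(0)$ is sufficiently negative.

Comparison with $\dot y=R(y)+CA$ gives a time $t_0$ at which $u\le1+K_1\delta_0/2$. Also $u(x,t_0)\to0$ as $x\to\infty$. So $u(\cdot,t_0)\le u^+(\cdot,0)$ if $X_+(0)$ is sufficiently large.

Finally, $\nu-\epsilon$ is integrable in time, so that

$$\int_{X_\pm(0)}^{X_\pm(t)}\frac{d\phi}{V(\phi)\pm K_2\epsilon}=t+O(1).$$

Both barriers therefore travel with mean velocity $\langle1/V\rangle^{-1}+O(\epsilon)$. The comparison principle proves (14).

## Appendix B

This appendix proves (21).

*Short periods.* Equation (18) can be written as $(q^2-2iq\partial_\xi-\mathcal L)Z_q=f(U)$. Solve it in powers of $1/q$ through order $q^{-4}$, starting from $f(U)/q^2$. The defect has weighted norm $O(q^{-3})$.

Since $\|(iqc-\mathcal L)^{-1}\|\le1/(|q|c)$, the remainder is $O(q^{-4})$, and by the equation its derivative is $O(q^{-3})$. Hence $Z_q=f(U)/q^2+O(q^{-3})$, together with its first derivative. Both terms in the bracket of (20) are then $O(q^{-4})$.

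*Long periods.* Use (14) with $\eta=A\sin qx$. Then

$$w_1=A\,\mathrm{Im}(e^{iq\phi}W_q),\qquad W_q=(iqc-\mathcal L)^{-1}(1-\Pi)\,e^{iq\xi}f(U).$$

Because of the spectral gap, $W_q$ and $W_q'$ converge in the weighted norm to $W_0$ and $W_0'$ as $q\to0$. It follows that $\langle V_1^2\rangle\to c_1^2A^2/2$ and $\langle V_2\rangle\to c_2A^2/2$, where

$$c_1=-\frac{(U',f(U))}{K_c},\qquad c_2=-\frac{\big(U',\,c_1W_0'+\frac12R''(U)W_0^2+f'(U)W_0\big)}{K_c}.$$

These are the first and second order solvability conditions for the front of $R+\eta f$ with constant $\eta$. Since $\Delta=A^2\Gamma(q)/2$, the second limit in (21) follows.

## References

[1] J. Löber, M. Bär and H. Engel, arXiv:1203.4710; Phys. Rev. E **86**, 066210 (2012).

[2] J. P. Keener, SIAM J. Appl. Math. **61**, 317 (2000).

[3] W. Ding, F. Hamel and X.-Q. Zhao, Indiana Univ. Math. J. **66**, 1189 (2017).

[4] S. Heinze, G. Papanicolaou and A. Stevens, SIAM J. Appl. Math. **62**, 129 (2001).

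[5] F. Dkhil and A. Stevens, Discrete Contin. Dyn. Syst. **25**, 89 (2009).

[6] W. Ding and L. Xu, arXiv:2609.39444 (2026).

[7] W. Ding, F. Hamel and X. Liang, arXiv:2204.09301.

[8] W. Ding, X. Liang and L. Xu, arXiv:2610.34228 (2026).

[9] M. El Smaily, F. Hamel and L. Roques, arXiv:0907.4951.

[10] X. Liang, X. Lin and H. Matano, arXiv:1004.0573.

[11] P. C. Fife and J. B. McLeod, Arch. Ration. Mech. Anal. **65**, 335 (1977).

[12] C. B. Muratov and M. Novaga, Commun. Math. Sci. **6**, 799 (2008).

[13] Th. Gallay and E. Risler, Differential Integral Equations **20**, 901 (2007).

[14] Th. Gallay and S. Slijepčević, J. Dynam. Differential Equations **13**, 757 (2001).

[15] K. P. Hadeler and F. Rothe, J. Math. Biol. **2**, 251 (1975).

[16] G. Allaire and A. Piatnitski, Ann. Univ. Ferrara **56**, 141 (2010).

[17] D. H. Sattinger, Adv. Math. **22**, 312 (1976); D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Sec. 5.4.
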